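\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}

\title{Extension of arc-analytic functions\\ on locally closed semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S\subset\R^n$ be a semialgebraic set. A semialgebraic subset $E$ of $S$ is arc-symmetric in $S$ if no analytic arc of $S$ can run in $E$ for a while and then leave it. Adamus and Seyedinejad proved that, when $S$ is a Nash manifold, such a set has an arc-analytic equation and the arc-analytic functions on it extend to $S$. Adamus, Aharonian, Coverdale and Visscher recently reached basic closed sets $S$ and left the general locally closed case open.

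We prove both properties for every locally closed $S$, and we show that both can fail when $S$ is not locally closed. Moreover, the equation and the extension can be taken Nash at every point outside $E$. It follows that the full Nullstellensatz holds for arc-analytic functions on any locally closed semialgebraic set, together with a version of Cartan's theorems A and B. We also obtain the converse of a theorem of Kurdyka and Parusi\'nski: every arc-symmetric subset of $\R^n$ of codimension at least two is the non-analyticity locus of an arc-analytic function.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

An irreducible real algebraic set is often made of parts that have little to do with each other, such as the two branches of a hyperbola, or the cloth and the stick of an umbrella. Polynomials cannot tell these parts apart, so one enlarges the ring of functions until its zero sets do. Three things are then asked of the larger ring. Every closed set of the new geometry should have an equation, functions on a closed set should extend, and closed sets should correspond to radical ideals.

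Kurdyka \cite{Kur88} proposed the ring of semialgebraic arc-analytic functions. He showed that the semialgebraic arc-symmetric subsets of $\R^n$ are the closed sets of a Noetherian topology, and conjectured that each of them is the zero set of such a function. Bierstone and Milman \cite{BM90} proved that these functions become Nash after finitely many blowings-up. Almost thirty years later, Adamus and Seyedinejad proved the conjecture \cite{AS17} and then the extension theorem \cite{AS18}. Parallel results are known for continuous rational and regulous functions \cite{KN15,FHMM16} and for functions with Zariski-constructible graph \cite{CMS26}.

Arc-analytic functions make sense on any semialgebraic set $S$, using only the arcs that stay in $S$. The resulting geometry is intrinsic, and in general it is strictly finer than the one induced by $\R^n$. It was first considered by Seyedinejad \cite{Sey}. Adamus, Aharonian, Coverdale and Visscher \cite{AACV26} corrected and developed that work, and isolated the two statements on which the theory depends. They call them the \emph{zero-set property} and the \emph{arc-analytic extension property} of $S$. For locally closed $S$, they show that the second implies the first, and that the first gives the Nullstellensatz and the expected Krull dimension. They establish the extension property for the sets $\{h_1\ge0,\dots,h_s\ge0\}$, where the $h_i$ are arc-analytic on a Nash manifold, and for some related sets, including curves. Whether every locally closed semialgebraic set has these properties was left open.

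In this paper we prove that it does, in a form that controls where the functions fail to be analytic.

\subsection{Arc-symmetric subsets, arc-analytic functions and main results}

Let $S\subset\R^n$ be semialgebraic. An \emph{arc} of $S$ is an analytic map $\gamma:(-1,1)\to\R^n$ with values in $S$. A semialgebraic set $E\subset S$ is \emph{arc-symmetric in $S$} if every arc $\gamma$ of $S$ for which $\gamma^{-1}(E)$ has nonempty interior lies in $E$. We write $\A(S)$ for the ring of semialgebraic functions $f:S\to\R$ that are \emph{arc-analytic}, meaning that $f\circ\gamma$ is analytic for every arc $\gamma$ of $S$. The zero set of $f$ is denoted by $\Z(f)$. A function is \emph{Nash on} a set $A\subset\R^n$ if it agrees on $A$ with a Nash function defined on an open semialgebraic neighborhood of $A$ in $\R^n$.

\begin{eg}\label{eg:sectors}
Consider the plane sectors $E_1=\{2|y|\le x\}$ and $E_2=\{2|x|\le y\}$. A nonconstant arc reaches the origin and leaves it along equal or opposite directions. Since $E_1\cap(\pm E_2)=\{0\}$, each arc of $E_1\cup E_2$ stays in one sector. So $E_1$ is arc-symmetric in $E_1\cup E_2$, although every function of $\A(\R^2)$ vanishing on $E_1$ is zero.
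\end{eg}

\begin{thm*}[Zero loci and extension]
Let $S\subset\R^n$ be a locally closed semialgebraic set and let $E$ be arc-symmetric in $S$.
\begin{enumerate}[label=(\roman*),nosep]
\item There is $\theta\in\A(S)$, Nash on $S\setminus E$, with $\Z(\theta)=E$.
\item Every $f\in\A(E)$ is the restriction of some $F\in\A(S)$ that is Nash on $S\setminus E$.
\end{enumerate}
\end{thm*}

This is Theorem \ref{thm:main}. Local closedness cannot be omitted, even if the Nash condition is dropped (Proposition \ref{prop:counter}). As far as we know, the Nash condition is new already for $S=\R^n$: the constructions of \cite{AS17,AS18} blow up inside the Zariski closure of $E$, which may be larger than $E$.

\begin{eg}
The cloth of Cartan's umbrella $z(x^2+y^2)=x^3$ is the zero set of the arc-analytic function $z-x^3/(x^2+y^2)$, extended by continuity. This function is not analytic at any point of the stick. The theorem gives an equation that is Nash along the stick away from the origin.
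\end{eg}

For every locally closed semialgebraic set $S$, we deduce the following in Section \ref{sec:ring}.
\begin{itemize}[nosep]
\item Radical ideals of $\A(S)$ correspond bijectively to arc-symmetric subsets of $S$.
\item The Krull dimension of $\A(S)$ is $\dim S$.
\item Cartan's theorems A and B hold for the sheaf of arc-analytic functions that are meromorphic along all arcs of $S$ meeting their domain.
\end{itemize}
The Nash condition has a further consequence. Kurdyka and Parusi\'nski \cite{KP12} proved that the set where an arc-analytic function fails to be analytic is arc-symmetric, and its codimension is at least two \cite{Kur88,BM90}. There is no other restriction.

\begin{thm*}[Non-analyticity loci]
Every arc-symmetric subset of $\R^n$ of codimension at least two is the non-analyticity locus of a function of $\A(\R^n)$.
\end{thm*}

The general plan of our proof is that of \cite{AS18}: resolve the function, extend a Nash function, and multiply by a cutoff. Cutoffs of the form $\theta^{2k}/(\theta^{2k}+q^2)$, tuned by the \L ojasiewicz inequality, go back to \cite{KN15,FHMM16} and also produce the equations in \cite{CMS26}. The obstacle here is that $E$ has a boundary, and a function on $E$ continues only a little way past it. We overcome this by using the cutoff as an additional \emph{coordinate}. The set $E$ then becomes a hyperplane section of the closure of a graph over $S$, and Efroymson's extension theorem applies on a neighborhood of that closure. To keep all singularities inside $E$, we perturb the denominators of the resolution by an equation of a smaller subset of $E$, given by induction.

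\section{Arc-analytic functions up to the boundary}

\subsection{Main result}

For any semialgebraic set $S$, the arc-symmetric subsets of $S$ are Euclidean closed in $S$, they are the closed sets of a Noetherian topology, and the functions of $\A(S)$ are continuous \cite[Lem.\,3.6, Thm.\,3.5, Prop.\,3.10]{AACV26}. We use the \L ojasiewicz inequality in the following form \cite[Thm.\,2.6.6]{BCR}.
\begin{enumerate}
\item[(\L)] If $u,v$ are continuous semialgebraic functions on a locally closed semialgebraic set and $\Z(u)\subset\Z(v)$, then $v^N=cu$ for some $N\ge1$ and some continuous semialgebraic $c$.
\end{enumerate}
Whenever $S$ is locally closed, we fix an open semialgebraic set $U\subset\R^n$ in which $S$ is closed. The goal of this section is to write an arc-analytic function, generically, as a Nash function of bounded rational functions.

\begin{thm}\label{thm:structure}
Let $S$ be locally closed, let $E\ne\varnothing$ be arc-symmetric in $S$ with Zariski closure $V$, and let $f\in\A(E)$. There are polynomials $a=(a_1,\dots,a_m)$ and $b$ such that $W=V\cap\Z(b)$ is a proper subset of $V$, the map $a/b$ is bounded on $V\setminus W$, and the following holds. Let $K$ and $K'$ be the closures in $U\times\R^m$ of the graphs of $a/b$ over $E\setminus W$ and over $(S\cap V)\setminus(E\cup W)$. Then:
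\begin{enumerate}[label=(\roman*),nosep]
\item $K\cap K'=\varnothing$;
\item there is a Nash function $G$ on an open semialgebraic neighborhood of $K$ such that $f(x)=G(x,a(x)/b(x))$ for all $x\in E\setminus W$.
\end{enumerate}
\end{thm}

We prove it in Subsection \ref{sub:proof}, after a local study.

\subsection{A detour to fractional power series on orthants}

The next lemma adapts the argument of \cite{BM90} to arcs that do not cross the walls of an orthant. Put $\Lambda=\R\{x_1,\dots,x_d\}[1/(x_1\cdots x_d)]$.

\begin{lemma}\label{lem:orthant}
Let $\varphi$ be a continuous function on $(0,r)^d$. Suppose that, near $0$, it is a root of a monic polynomial over $\Lambda$ whose discriminant is a unit of $\Lambda$. Suppose also that
\[
t\mapsto\varphi(\lambda_1t^{2k_1},\dots,\lambda_dt^{2k_d})
\]
extends analytically across $t=0$ for all positive integers $k_i$ and all positive reals $\lambda_i$. Then $\varphi$ agrees near $0$ with a convergent power series.
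\end{lemma}

\begin{proof}
After multiplying the roots by a monomial, we may apply the Abhyankar--Jung theorem \cite{PR12}: a monic polynomial over $\mathbb C\{x\}$ whose discriminant is a monomial times a unit has its roots in $\mathbb C\{x_1^{1/e},\dots,x_d^{1/e}\}$ for some $e$. On a small orthant the roots are continuous and pairwise distinct, so $\varphi$ is one of them. Hence $\varphi=\sum_\beta c_\beta x^\beta$ is a convergent series whose exponents lie in $\frac1e\mathbb Z^d$ and are bounded below. Along the given arcs it becomes
\[
\sum_{\nu}\Big(\sum_{\langle k,\beta\rangle=\nu}c_\beta\lambda^\beta\Big)|t|^{2\nu},
\]
where each inner sum is finite. An even analytic germ is a power series in $t^2$, so for $\nu\notin\N$ the inner sum vanishes for all $\lambda$. Thus $c_\beta\neq0$ forces $\langle k,\beta\rangle\in\N$ for every vector $k$ of positive integers. Increasing $k_i$ by one shows that $\beta_i\in\mathbb Z$, and letting $k_i\to\infty$ shows that $\beta_i\ge0$.
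\end{proof}

In the next lemma $S$ need not be locally closed. We write $\PP(V)$ for the ring of polynomial functions on an algebraic set $V$.

\begin{lemma}\label{lem:germs}
Let $E$ be arc-symmetric in a semialgebraic set $S$ and let $f\in\A(E)$. Let $V\subset\R^n$ be an irreducible algebraic set with $\dim(E\cap V)=\dim V$, and let $h_0$ be a polynomial that is nonzero on $V$. Then there are a multiple $h$ of $h_0$ with $W=V\cap\Z(h)\ne V$, and a nonsingular irreducible algebraic set $X\subset V\times\R^m$ with bounded projection to $\R^m$, such that the projection $\sigma:X\to V$ is birational and is biregular over $V\setminus W$, and the following holds.

Put $X_A=\sigma^{-1}(A\setminus W)$ for $A\subset\R^n$. If $p\in\overline{X_E}$ and $\sigma(p)\in S$, then:
\begin{enumerate}[label=(\roman*),nosep]
\item $p\notin\overline{X_{S\setminus E}}$;
\item there is a unique analytic germ $g_p$ on $(X,p)$ that agrees with $f\circ\sigma$ on $X_E$ near $p$.
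\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim V$ and let $\mathbb K$ be the function field of $V$. The graph of $f|_{E\cap V}$ has dimension $d$, so some polynomial vanishes on it without vanishing on $V\times\R$. Let $P\in\mathbb K[\tau]$ be its monic squarefree part. Choose $h$ so that:
\begin{itemize}[nosep]
\item $\PP(V)[1/h]$ is a smooth algebra containing the coefficients of $P$ and the inverse of its discriminant;
\item $P(x,f(x))=0$ on $(E\cap V)\setminus W$;
\item $(E\cap V)\setminus W$ and $(S\cap V)\setminus W$ are open and closed in $V\setminus W$.
\end{itemize}
The last condition can be met because the boundary of a semialgebraic subset of $V$ has dimension less than $d$. By Hironaka's theorem \cite{Hir64}, there is a projective resolution $\sigma:X\to V$, biregular over $V\setminus W$, such that $h\circ\sigma$ is locally a monomial times a unit. Real projective space is a compact affine algebraic set, so $X$ can be embedded as stated.

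Take analytic coordinates on a small cube $(-r,r)^d$ centered at $p$ in which $h\circ\sigma$ is a monomial times a unit. Each open orthant of the cube is connected and avoids $\sigma^{-1}(W)$. It is therefore contained in $X_E$, contained in $X_{S\setminus E}$, or disjoint from $X_S$. The sets $X_E$ and $X_{S\setminus E}$ are open, so each of them contains an orthant if $p$ is adherent to it. Note that $\sigma(p)\in E$, because $E$ is closed in $S$.

Given orthants $O,O'$ with sign vectors $\varepsilon,\varepsilon'$, put $k_i=2$ if $\varepsilon_i=\varepsilon'_i$ and $k_i=1$ otherwise. For $\lambda\in(0,r)^d$, the arc
\[
\gamma_\lambda(t)=(\varepsilon_1\lambda_1t^{k_1},\dots,\varepsilon_d\lambda_dt^{k_d})
\]
runs in $O$ for $t>0$ and in $O'$ for $t<0$. If $O\subset X_E$ and $O'\subset X_{S\setminus E}$, then $\sigma\circ\gamma_\lambda$ is an arc of $S$ contradicting the arc-symmetry of $E$. This proves (i).

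Let $O\subset X_E$. The arcs of Lemma \ref{lem:orthant} in $O\cup\{p\}$ project to arcs of $E$. So $f\circ\sigma$ agrees on $O$ near $p$ with a convergent series $g_O$. Shrink $r$ so that all these series converge on the cube and the agreement holds on the whole of each such orthant. If $O,O'\subset X_E$, the analytic function $f\circ\sigma\circ\gamma_\lambda$ equals $g_O\circ\gamma_\lambda$ for $t>0$ and $g_{O'}\circ\gamma_\lambda$ for $t<0$. Hence $g_O\circ\gamma_\lambda=g_{O'}\circ\gamma_\lambda$ on $(-1,1)$. The points $\gamma_\lambda(1/2)$ fill an open set, so $g_O=g_{O'}$. This common series is $g_p$. By continuity it agrees with $f\circ\sigma$ also at the points of $X_E$ on the walls. It is unique by the identity principle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}\label{sub:proof}

Choose an irreducible component $V_1$ of $V$. The set $E\cap V_1$ is Zariski dense in $V_1$, so it has dimension $d=\dim V_1$. Apply Lemma \ref{lem:germs} to $V_1$, with $h_0$ vanishing on the other components, and keep the notation of its proof. The inverse of $\sigma$ has the form $x\mapsto(x,a(x)/b(x))$, where $b$ has no zero on $V\setminus\Z(h)$ \cite[Prop.\,3.2.3]{BCR}. Multiplying $a$ and $b$ by $h$, we get $V\cap\Z(b)=V\cap\Z(h)$.

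With $X_U'=\sigma^{-1}(U)$, we have $K=\overline{X_E}\cap X_U'$ and $K'=\overline{X_{S\setminus E}}\cap X_U'$. Every point of $K$ lies over $S$, since $S$ is closed in $U$. This gives (i), and a germ $g_p$ at each $p\in K$. By uniqueness, $g_{p'}$ is the germ of $g_p$ at $p'$ for $p'\in K$ near $p$. It remains to represent these germs by one function on a \emph{semialgebraic} neighborhood. We use the normalization of the graph, as in the Artin--Mazur theorem \cite[Thm.\,8.4.4]{BCR}.

Let $B$ be the integral closure of $\PP(X)[\tau]$ in $L=\mathbb K[\tau]/(P)$. It is a finitely generated normal $\R$-algebra of pure dimension $d$. Let $Y\subset\R^\ell$ be its set of real points, let $\pi:Y\to X$ be the natural map, and let $Y^\circ\subset Y$ be the Zariski open subset where $\pi$ is \'etale. Then $\pi:Y^\circ\to X$ is a local Nash diffeomorphism.

Let $p\in K$ and let $\OO_p$ be the ring of analytic germs on $(X,p)$. As $P(g_p)=0$, the assignment $\tau\mapsto g_p$ defines a homomorphism from $L$ to the fraction field of $\OO_p$. It sends $B$ into $\OO_p$, because $\OO_p$ is integrally closed. This defines a germ $s_p$ of analytic section of $\pi$. Let $\widehat B$ be the completion of $B$ at $s_p(p)$. It is a domain of dimension $d$, by the analytic normality of normal varieties \cite[Ch.\,VIII, \S13]{ZS}. The composite $\widehat\OO_p\to\widehat B\to\widehat\OO_p$ is the identity. Its second arrow is thus a surjection between domains of dimension $d$, hence an isomorphism. It follows that $s_p(p)\in Y^\circ$.

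The map $s:K\to Y^\circ$, $p\mapsto s_p(p)$, is continuous because the germs are locally compatible. On $X_E$ minus a proper algebraic subset, which is dense in $K$, it is a rational function of $(p,f(\sigma(p)))$. So $s$ is semialgebraic, and it extends to a continuous semialgebraic map $\tilde s:X_U'\to\R^\ell$ \cite[Prop.\,2.6.9]{BCR}.

For $z\in\R^\ell$, let $\delta(z)$ be the supremum of the $r\in[0,1]$ such that $\pi$ is injective on $\{y\in Y^\circ:|y-z|<r\}$. The function $\delta$ is semialgebraic, $1$-Lipschitz, and positive on $Y^\circ$. The set
\[
Y'=\big\{y\in Y^\circ\cap\pi^{-1}(X_U')\ :\ |y-\tilde s(\pi(y))|<\delta\big(\tilde s(\pi(y))\big)\big\}
\]
is therefore an open semialgebraic neighborhood of $s(K)$ in $Y^\circ$. The map $\pi$ is injective on $Y'$, by the definition of $\delta$. Hence $g=\tau\circ(\pi|_{Y'})^{-1}$ is a Nash function on an open semialgebraic neighborhood of $K$ in $X$, and $g=f\circ\sigma$ on $X_E$. Composing $g$ with the retraction of a Nash tubular neighborhood \cite[Cor.\,8.9.5]{BCR} gives $G$. \qed

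\section{Arc-regular functions and extension}

\subsection{Arc-regular functions: definition and first properties}

Until the end of Subsection \ref{sub:main}, the set $S$ is locally closed. Let $Z$ be arc-symmetric in $S$. If an arc $\gamma$ of $S$ is not contained in $Z$, then $\gamma^{-1}(Z)$ is semianalytic with empty interior, hence discrete.

\begin{defn}
A function $u:S\setminus Z\to\R$ is \emph{arc-regular} if it is Nash on $S\setminus Z$ and if, for every arc $\gamma$ of $S$ not contained in $Z$, the function $u\circ\gamma$ extends analytically to $(-1,1)$. These functions form a ring $\RR(Z)$.
\end{defn}

The values that $u\circ\gamma$ takes over $Z$ may depend on $\gamma$. For $\psi\in\RR(Z)^m$ and a semialgebraic set $A\subset S$, we denote by $\Gamma_\psi(A)$ the closure in $U\times\R^m$ of the graph of $\psi$ over $A\setminus Z$. It is a locally closed semialgebraic subset of $S\times\R^m$. A point $(x,y)$ of it with $x\notin Z$ satisfies $y=\psi(x)$.

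\begin{lemma}\label{lem:rules}
\begin{enumerate}[label=(\roman*),nosep]
\item A function of $\A(S)$ that is Nash on $S\setminus Z$ restricts to an element of $\RR(Z)$.
\item If $u,v\in\RR(Z)$, $v$ has no zero, and $u/v$ is bounded, then $u/v\in\RR(Z)$.
\item If $\psi\in\RR(Z)^m$ and $G$ is Nash on $\Gamma_\psi(S)$, then $x\mapsto G(x,\psi(x))$ belongs to $\RR(Z)$.
\item Let $u\in\RR(Z)$. If the extension of $u\circ\gamma$ vanishes on $\gamma^{-1}(Z)$ for every arc $\gamma$ of $S$ not contained in $Z$, then $u$, extended by zero, belongs to $\A(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (iv) follow from the definitions. Item (ii) holds because a bounded meromorphic function of one variable is analytic. For (iii), the analytic extension of $(\gamma,\psi\circ\gamma)$ takes all its values in $\Gamma_\psi(S)$.
\end{proof}

\subsection{The \L ojasiewicz inequality along a graph}

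In this subsection, $\theta_0$ and $q$ are functions of $\A(S)$ that are Nash on $S\setminus Z$, and $\Z(\theta_0)=Z$. Put $T=\Z(q)$ and
\[
\chi_k=\frac{\theta_0^{2k}}{\theta_0^{2k}+q^2}\in\RR(Z).
\]
This cutoff equals $1$ exactly on $T\setminus Z$. For large $k$, it stays away from zero only very close to $T$, and this remains true after lifting to any given graph.

\begin{lemma}\label{lem:horn}
Let $\psi\in\RR(Z)^m$ and let $k$ be large enough. If $(x,y,s)\in\Gamma_{(\psi,\chi_k)}(S)$ with $x\in Z$ and $s\neq0$, then $(x,y)\in\Gamma_\psi(T)$.
\end{lemma}

\begin{proof}
On $\Gamma_\psi(S)$, let $\rho$ be the minimum of $1$ and the distance to $\Gamma_\psi(T)$. Regard $q$ and $\theta_0$ as functions of the first coordinate. A point of $\Gamma_\psi(S)$ where $q=0$ and $\theta_0\ne0$ lies on the graph of $\psi$ over $T\setminus Z$. Thus $\Z(q)\subset\Z(\theta_0\rho)$, and (\L) gives $(\theta_0\rho)^N=cq$ with $c$ continuous on $\Gamma_\psi(S)$.

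Let $k>N$. Choose $x_i\in S\setminus Z$ with $(x_i,\psi(x_i),\chi_k(x_i))\to(x,y,s)$. As $s\ne0$, there is a constant $C$ with $|q(x_i)|\le C|\theta_0(x_i)|^k$. So at the points $(x_i,\psi(x_i))$ we have
\[
\rho^N\le C\,|c|\,|\theta_0|^{k-N}.
\]
The right-hand side tends to zero, because $c$ is continuous at $(x,y)$ and $\theta_0(x)=0$. Hence $\rho(x,y)=0$. Since $\Gamma_\psi(T)$ is closed in $U\times\R^m$, it contains $(x,y)$.
\end{proof}

Recall Efroymson's extension theorem \cite[Thm.\,8.9.12]{BCR}. Let $\phi$ be a Nash function on an open semialgebraic set $\Omega$, and let $G$ be a Nash function on an open semialgebraic neighborhood of $\Z(\phi)$ in $\Omega$. Then some Nash function on $\Omega$ agrees with $G$ on $\Z(\phi)$.

\begin{prop}\label{prop:extend}
Let $\psi\in\RR(Z)^m$ and let $G$ be Nash on $\Gamma_\psi(T)$. There is $u\in\RR(Z)$ such that $u(x)=G(x,\psi(x))$ for all $x\in T\setminus Z$.
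\end{prop}

\begin{proof}
Let $D\subset U\times\R^m$ be an open semialgebraic neighborhood of $\Gamma_\psi(T)$ on which $G$ is Nash, and take $k$ as in Lemma \ref{lem:horn}. Consider the open semialgebraic set
\[
\Omega=\big(U\times\R^m\times(\R\setminus\{1\})\big)\cup(D\times\R).
\]
It contains $\Gamma_{(\psi,\chi_k)}(S)$. Indeed, let $(x,y,1)$ be a point of the latter. If $x\notin Z$, then $\chi_k(x)=1$, so $x\in T$ and $(x,y)\in\Gamma_\psi(T)$. If $x\in Z$, Lemma \ref{lem:horn} gives the same conclusion.

The zero set of $\phi(x,y,s)=s-1$ in $\Omega$ is $D\times\{1\}$, and $(x,y,s)\mapsto G(x,y)$ is Nash on its neighborhood $D\times\R$. By Efroymson's theorem, there is a Nash function $\widetilde G$ on $\Omega$ with $\widetilde G(x,y,1)=G(x,y)$ on $D$. Then $u(x)=\widetilde G(x,\psi(x),\chi_k(x))$ belongs to $\RR(Z)$ by Lemma \ref{lem:rules}(iii), and it has the required values.
\end{proof}

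\subsection{Zero loci and extension}\label{sub:main}

\begin{thm}\label{thm:main}
Let $S\subset\R^n$ be a locally closed semialgebraic set, let $E$ be arc-symmetric in $S$, and let $f\in\A(E)$. There are $\theta,F\in\A(S)$, both Nash on $S\setminus E$, such that $\Z(\theta)=E$ and $F|_E=f$.
\end{thm}

\begin{proof}
We use Noetherian induction on the Zariski closure $V$ of $E$. If $E=\varnothing$, take $\theta=1$ and $F=0$. Otherwise let $a,b,W,K,K',G$ be given by Theorem \ref{thm:structure}. The set $Z=E\cap W$ is arc-symmetric in $S$, and its Zariski closure is strictly smaller than $V$. By induction there are $\theta_0,F_0\in\A(S)$, Nash on $S\setminus Z$, with $\Z(\theta_0)=Z$ and $F_0=f$ on $Z$. We will construct $\theta$ and $F$ Nash on $S\setminus Z$, which contains $S\setminus E$. Put $T=S\cap V$.

\medskip
\emph{Step 1: moving the indeterminacy into $Z$.} The set $E$ is locally closed, and the zero set of $b$ in $E$ is $Z$. By (\L), we have $\theta_0^N=cb$ on $E$, with $c$ continuous on $E$. On $S\setminus Z$ define
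\[
\xi=\frac{b\,a}{|a|^2+b^2+\theta_0^{2N}},\qquad
\eta=\frac{b^2}{|a|^2+b^2+\theta_0^{2N}},\qquad \psi=(\xi,\eta).
\]
By Lemma \ref{lem:rules}(ii), $\psi\in\RR(Z)^{m+1}$. The function $\eta$ is positive exactly where $b\neq0$, and there $\xi/\eta=a/b$. Consider the Nash map $\Phi(x,y,w)=(x,y/w)$, defined for $w>0$. On $E\setminus Z$ we have
\[
\eta=\frac1{1+|a/b|^2+c^2}.
\]
Now $a/b$ is bounded there, $c$ is continuous on $E$, and $E$ is closed in $U$. So $w>0$ on $\Gamma_\psi(E)$, and $\Phi(\Gamma_\psi(E))\subset K$. Consequently $G\circ\Phi$ is Nash on $\Gamma_\psi(E)$, and
\begin{equation}\label{eq:f}
f(x)=(G\circ\Phi)(x,\psi(x))\qquad\text{for }x\in E\setminus Z.
\end{equation}
A point of $\Gamma_\psi(T\setminus E)$ with $w>0$ is a limit of points of the graph where $b\ne0$, so $\Phi$ sends it into $K'$. Since $K\cap K'=\varnothing$, we obtain
\begin{equation}\label{eq:disj}
\Gamma_\psi(E)\cap\Gamma_\psi(T\setminus E)=\varnothing.
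\end{equation}

\emph{Step 2: the equation.} The two sets in \eqref{eq:disj} are closed in $U\times\R^{m+1}$, so they have disjoint open semialgebraic neighborhoods. Their union is $\Gamma_\psi(T)$. The function equal to $0$ on the first and to $1$ on the second is therefore Nash on $\Gamma_\psi(T)$. Apply Proposition \ref{prop:extend} with a polynomial $q$ whose zero set is $V$. We get $\kappa\in\RR(Z)$ with $\kappa=0$ on $E\setminus Z$ and $\kappa=1$ on $T\setminus E$. Set
\[
\theta=\theta_0\,(q^2+\kappa^2)\ \text{ on }S\setminus Z,\qquad\theta=0\ \text{ on }Z.
\]
By Lemma \ref{lem:rules}(iv), $\theta\in\A(S)$. It is Nash on $S\setminus Z$, and its zero set is $Z\cup(E\setminus Z)=E$.

\medskip
\emph{Step 3: the extension.} Apply Proposition \ref{prop:extend} again, this time with $\theta$ in place of $q$, and hence with $E$ in place of $T$. By \eqref{eq:f}, there is $u\in\RR(Z)$ with $u=f$ on $E\setminus Z$. Put $v=u-F_0\in\RR(Z)$. On $E\setminus Z$, it agrees with $f-F_0$, which is continuous on $E$ and vanishes on $Z$. Hence
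\begin{equation}\label{eq:zero}
\Gamma_v(E)\cap(Z\times\R)\subset Z\times\{0\}.
\end{equation}
Let $\chi=\theta_0^{2k}/(\theta_0^{2k}+\theta^2)$, with $k$ given by Lemma \ref{lem:horn} for $v$ and $\theta$.

Let $\gamma$ be an arc of $S$ not contained in $Z$, and suppose that $\gamma(t_0)\in Z$. Denote by $y$ and $s$ the values at $t_0$ of the extensions of $v\circ\gamma$ and $\chi\circ\gamma$. If $s\ne0$, then $(\gamma(t_0),y)\in\Gamma_v(E)$ by Lemma \ref{lem:horn}, so $y=0$ by \eqref{eq:zero}. In all cases $sy=0$. By Lemma \ref{lem:rules}(iv), the function $\chi v$, extended by zero, belongs to $\A(S)$.

Finally set $F=F_0+\chi v$. It is arc-analytic on $S$ and Nash on $S\setminus Z$. On $Z$ we have $F=F_0=f$. On $E\setminus Z$ we have $\chi=1$, so $F=u=f$.
\end{proof}

\subsection{A counterexample without local closedness}

Place the sectors $E_1,E_2$ of Example \ref{eg:sectors} in the plane $z=0$ of $\R^3$, and let
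\[
S=\{z>0\}\cup E_1\cup E_2 .
\]
An arc of $S$ that lies in the plane on an interval lies in it entirely. So $E_1$ and $E_1\cup E_2$ are arc-symmetric in $S$. Moreover, the function equal to $0$ on $E_1$ and to $x^2+y^2$ on $E_2$ belongs to $\A(E_1\cup E_2)$.

\begin{prop}\label{prop:counter}
Every $f\in\A(S)$ that vanishes on $E_1$ vanishes on $E_2$ near the origin. Hence $E_1$ is not a zero set, and the above function does not extend to $S$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:germs} with $E=S$, $V=\R^3$ and $h_0=z$. The germs $g_p$, for $p$ in the compact set $\overline{X_S}\cap\sigma^{-1}(0)$, are locally compatible. They therefore come from an analytic function $g$ on a neighborhood $D$ of that set in $X$, and after shrinking $D$ we have $g=f\circ\sigma$ on $D\cap X_S$. As $\sigma$ is proper, $D$ contains the part of $\overline{X_S}$ lying over a small ball around $0$.

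Write $\sigma^{-1}=(\mathrm{id},\psi)$, where $\psi$ is a bounded rational map. In lowest terms, the denominators of $\psi$ are not divisible by $z$, so $\psi$ restricts to a bounded rational map $\psi_0$ on the plane. A bounded rational function of two variables is regular outside a finite set. For generic $w\in\R^2$, the point $(w,0,\psi_0(w))$ is the limit of $\sigma^{-1}(w,z)\in X_S$ as $z\to0^+$. It follows that $g_0(w)=g(w,0,\psi_0(w))$ is defined and analytic on a small punctured disc. By continuity of $f$, we have $g_0(w)=f(w,0)$ at the generic points of $E_1\cup E_2$ in that disc. Thus $g_0$ vanishes on a nonempty open set, and hence identically. So $f$ vanishes at the generic points of $E_2$ near $0$, and by continuity at all of them.
\end{proof}

\section{The ring of arc-analytic functions}\label{sec:ring}

\subsection{The Nullstellensatz}

Let $S$ be a locally closed semialgebraic set. For an ideal $I$ of $\A(S)$, let $\Z(I)$ be its common zero set. For $E\subset S$, let $\I(E)$ be the ideal of functions vanishing on $E$. The next statement was obtained in \cite{AACV26} under the hypothesis that $S$ has the zero-set or the extension property. Theorem \ref{thm:main} removes that hypothesis.

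\begin{cor}\label{cor:null}
The maps $I\mapsto\Z(I)$ and $E\mapsto\I(E)$ are inverse bijections between the radical ideals of $\A(S)$ and the arc-symmetric subsets of $S$. Every radical ideal is the radical of a principal ideal. If $E$ is arc-symmetric in $S$, then $\A(E)\cong\A(S)/\I(E)$. If $S\neq\varnothing$, the Krull dimension of $\A(S)$ is $\dim S$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} gives $\Z(\I(E))=E$ and the isomorphism. Let $I$ be an ideal. By Noetherianity of the topology, there is a sum of squares $g\in I$ with $\Z(g)=\Z(I)$. If $f\in\I(\Z(I))$, then $f^N=cg$ with $c$ continuous, by (\L). Along an arc contained in $\Z(g)$, the function $fc$ is zero. Along any other arc it is meromorphic and continuous, hence analytic. So $fc\in\A(S)$ and $f^{N+1}\in(g)$. Therefore $\I(\Z(I))=\sqrt{(g)}=\sqrt I$. The Krull dimension equals $\dim S$ for every locally closed set with the zero-set property \cite{AACV26}.
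\end{proof}

\subsection{Cartan's theorems A and B}

Give $S$ the topology whose closed sets are its arc-symmetric subsets. For such a subset $Z$, let $\OO_S(S\setminus Z)$ be the ring of $g\in\A(S\setminus Z)$ such that $g\circ\gamma$ is meromorphic on $(-1,1)$ for every arc $\gamma$ of $S$ not contained in $Z$. In particular, $\OO_S(S)=\A(S)$. The passage through the spectrum below is the one used for regulous functions in \cite{FHMM16}.

\begin{thm}
Let $S$ be a locally closed semialgebraic set. Then $\OO_S$ is a sheaf, and every quasi-coherent $\OO_S$-module $\mathcal F$ satisfies:
\begin{enumerate}[label=(\Alph*),nosep]
\item the global sections of $\mathcal F$ generate it;
\item $H^p(S,\mathcal F)=0$ for all $p>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z=\Z(\theta)$ with $\theta\in\A(S)$. We claim that restriction induces an isomorphism $\A(S)_\theta\to\OO_S(S\setminus Z)$. It is injective, because a function vanishing off $Z$ is annihilated by $\theta$. If $g\in\OO_S(S\setminus Z)$, then $\theta^Ng$ extends continuously by zero for large $N$ \cite[Prop.\,2.6.4]{BCR}. This extension is meromorphic along every arc, hence arc-analytic. This proves the claim.

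By Corollary \ref{cor:null}, the open sets of $S$ and of $\operatorname{Spec}\A(S)$ form isomorphic lattices, and every open set of the spectrum is principal. The claim identifies $\OO_S$ with the structure sheaf under this isomorphism. The two ringed spaces thus have equivalent categories of modules, with the same quasi-coherent objects and the same global sections. Both assertions hold on affine schemes \cite[I, Thm.\,1.4.1; III, Thm.\,1.3.1]{EGA}.
\end{proof}

\subsection{Non-analyticity loci}

\begin{thm}
Let $E$ be arc-symmetric in $\R^n$, with $\dim E\le n-2$. There is a function of $\A(\R^n)$ whose non-analyticity locus is exactly $E$.
\end{thm}

\begin{proof}
We first show, by induction on $d=\dim E$, that there are finitely many functions of $\A(\R^n)$, all analytic off $E$, such that at each point of $E$ one of them is not analytic. There is nothing to prove if $E$ is empty.

Let $V$ be the Zariski closure of $E$, let $q_1,\dots,q_r$ generate its ideal, and put $Q=\sum_jq_j^2$. Choose an algebraic set $W\subset V$ of dimension less than $d$ such that $V\setminus W$ is nonsingular of dimension $d$ and $E\setminus W$ is open in $V$. By induction, the points of $E\cap W$ are already dealt with.

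Let $\theta$ be an equation of $E$ given by Theorem \ref{thm:main}. On the open set $\R^n\setminus(W\cup(V\setminus E))$, the zeros of $Q$ lie in $E$. So (\L) gives $\theta^{2N}=cQ^2$ there, for some $N\geq1$ and some continuous $c$. Define
\[
g_i=\frac{q_i^3}{Q+\theta^{2N}}\ \text{ off }E,\qquad g_i=0\ \text{ on }E .
\]
These functions are analytic off $E$. They are arc-analytic by Lemma \ref{lem:rules}(ii) and (iv), since $g_i$ is the product of $q_i$ with a bounded quotient.

Let $x\in E\setminus W$ and put $\ell_j=d_xq_j$. The form $\sum_j\ell_j^2$ is positive semidefinite of rank $n-d\ge2$, hence irreducible over $\R$. For every vector $v$ on which it is nonzero,
\[
\lim_{t\to0}\frac{g_i(x+tv)}t=\frac{\ell_i(v)^3}{\sum_j\ell_j(v)^2}.
\]
If $\ell_i\ne0$, this is not linear in $v$, so $g_i$ is not differentiable at $x$. This completes the induction.

Now consider the linear combinations of the functions obtained. For each $x\in E$, the coefficient vectors for which the combination is analytic at $x$ form a proper linear subspace. Choose a vector avoiding these subspaces for all $x$ in a countable dense subset of $E$. The non-analyticity locus of the resulting function is closed, contained in $E$, and dense in $E$. It is therefore equal to $E$.
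\end{proof}

\end{document}
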